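\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Subvarieties of reduced Fano schemes]{Geometrically irreducible subvarieties\\ of reduced Fano schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Koll\'ar asked whether a reduced Fano scheme over a field always contains a geometrically irreducible subvariety. We show that it does in dimension at most~2, and we give counterexamples in each higher dimension over every field that is not separably closed. We then prove that the answer is positive, in every dimension and characteristic, when the singularities are semi-log canonical. In positive characteristic, the proof uses neither resolution of singularities nor vanishing theorems.
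\end{abstract}

\maketitle

\section*{Introduction}

In 1968, J.~Ax asked whether perfect pseudo-algebraically closed fields are~$C_1$ (see~\cite{Ax}). J.~Koll\'ar proved this in characteristic~0 by showing that every degeneration~$X$ of a Fano variety has the following property:
\[X \text{ contains a geometrically irreducible subvariety.} \tag{$*$}\]
He then asked whether two other classes of schemes satisfy~$(*)$ over every field (see~\cite{KolAx}, question~10). The first consists of the degenerations of smooth rationally connected varieties, and was dealt with in characteristic~0 by A.~Hogadi and C.~Xu (see~\cite{HX}). The second consists of the reduced Fano schemes, whose dualizing sheaf is the inverse of an ample line bundle but which need not be smoothable. J.~Koll\'ar showed that reducedness cannot be dropped. As far as we know, the question itself has remained open.

In this paper, we answer it in every dimension. Curves and surfaces satisfy~$(*)$, as we deduce from M.~Reid's work on non-normal del Pezzo surfaces (theorem~\ref{thm:low}). From dimension~3 on, the property fails over every field that is not separably closed, even for local complete intersections (corollary~\ref{cor:counter}). The reason is that every projective Gorenstein scheme is the base of a locally trivial fibration with reduced fibres whose total space has ample anticanonical sheaf.

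In the last section, we show that such examples must be quite singular: semi-log canonical Fano schemes always satisfy~$(*)$ (theorem~\ref{thm:slc}). In characteristic~0, this follows from the vanishing theorems of F.~Ambro and O.~Fujino (see~\cite{Amb},~\cite{Fuj}). In characteristic~$p$, the closest results we know of are connectedness theorems for threefolds with $p>5$, obtained through the minimal model program (see~\cite{NT},~\cite{FW}). We work instead with the norms that valuations induce on the spaces of pluri-anticanonical sections, and control them by means of the Cartier operator. This requires no restriction on the dimension or on~$p$.

\section{Fano schemes of dimension at most 2}

Let~$k$ be a field and~$\bar k$ an algebraic closure of~$k$. By a \emph{Fano scheme}, we mean a projective, geometrically connected, Gorenstein $k$-scheme~$X$ of positive dimension such that $L=\omega_X^{-1}$ is ample. Reducedness and all other conditions on singularities are imposed on~$X_{\bar k}$.

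Property~$(*)$ amounts to the existence of an irreducible closed subset of~$X_{\bar k}$ that is stable under $\mathrm{Aut}(\bar k/k)$. To establish it, we may therefore assume that $k=\bar k$, provided that the subset we produce is defined intrinsically.

In that situation, let $(X_i)_{i\in I}$ be the irreducible components of a reduced Fano scheme~$X$ and $\pi:\bigsqcup Y_i\to X$ its normalization. The conductor defines an effective Weil divisor~$\Delta_i$ on~$Y_i$, and the pull-back of~$\omega_X$ to~$Y_i$ is $\cO(K_{Y_i}+\Delta_i)$. Two distinct components will be called \emph{adjacent} if they have a prime divisor in common. Since~$X$ is connected and Cohen--Macaulay, any two components are joined by a chain of adjacent ones (see~\cite{Har}).

\begin{remark}\label{rem:node}
Assume that~$X_i$ and~$X_j$ are adjacent along~$\Gamma$ and that~$X$ has a node at the generic point of~$\Gamma$. The two prime divisors $D_i\subset Y_i$ and $D_j\subset Y_j$ above~$\Gamma$ are then birational to~$\Gamma$ and have coefficient~1 in the conductor. Every local generator~$\theta$ of~$\omega_X$ satisfies $\Res_{D_i}\theta=-\Res_{D_j}\theta$, as rational forms on~$\Gamma$.
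\end{remark}

\begin{theorem}\label{thm:low}
Every reduced Fano scheme of dimension at most~2 satisfies~$(*)$.
\end{theorem}
\begin{proof}
We may assume that $k=\bar k$ and that~$X$ is reducible, so that no~$\Delta_i$ is zero. If every~$\Delta_i$ has irreducible support, then $\pi(\Delta_i)=\pi(\Delta_j)$ for adjacent components. Hence the non-normal locus of~$X$ is irreducible, and it is the subset we need. This covers the case of curves, where $\deg(K_{Y_i}+\Delta_i)<0$ forces $\deg\Delta_i=1$.

Let~$X$ be a surface. By M.~Reid's list (see~\cite{Reid}, theorem~1.1), which is valid in every characteristic, each~$\Delta_i$ is connected and has degree~2 with respect to~$L$. We are left with the case where some~$\Delta_i$ is a sum $\ell_i+\ell'_i$ of two distinct curves of degree~1. Let~$X_j$ be adjacent to~$X_i$, say along $\Gamma=\pi(\ell_i)$. Since~$\ell_i$ has degree~1, it is birational to~$\Gamma$.

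We claim that~$X$ has a node at the generic point of~$\Gamma$. Let~$O$ be the completed local ring of that point, $(O_1,\fm_1)$ the factor of its normalization that corresponds to~$\ell_i$, and $(O',\fm')$ the image of~$O$ in the product of the other factors. The ideal~$\fm_1$ lies in the conductor, so $O=O_1\times_{k(\Gamma)}O'$, and the conductor of $O_1\times O'$ into~$O$ is $\fm_1\times\fm'$. As~$O$ is Gorenstein, $\fm'$ is a dualizing module for~$O'$. Thus $\mathrm{End}(\fm')=O'$, which forces the one-dimensional ring~$O'$ to be regular and proves the claim.

By remark~\ref{rem:node}, the divisor~$\Delta_j$ contains a curve of degree~1 with coefficient~1, so it also has the form $\ell_j+\ell'_j$. On the normalization of~$\Gamma$, consider the divisor given locally by $-\mathrm{div}(\Res_{\ell_i}\theta)$, where~$\theta$ generates~$\omega_X$. This is the different: it is effective and its support contains the points above $\ell_i\cap\ell'_i$ (see~\cite{KolSing}, \S~4.1). Its degree is $1-2g$, where~$g$ is the geometric genus of~$\Gamma$, so it consists of a single point. By remark~\ref{rem:node}, we get the same divisor from~$Y_j$. Hence $\pi(\ell_i\cap\ell'_i)$ and $\pi(\ell_j\cap\ell'_j)$ are one and the same point. Moving along chains of adjacent components, we see that this point does not depend on~$i$, which concludes the proof.
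\end{proof}

\section{Fano schemes of higher dimension}

We now turn to counterexamples. For a vector bundle~$\cE$, we write $\PP(\cE)=\mathrm{Proj}(\mathrm{Sym}\,\cE)$.

\begin{theorem}\label{thm:fibration}
Let~$B$ be an equidimensional projective Gorenstein $k$-scheme. Let $r\ge2$, let $f\in k[x_1,\dots,x_r]$ be a non-zero form of degree $r+1$, and let $F\subset\PP^{r+1}_k$ be the hypersurface $f(x_1,\dots,x_r)=0$, a cone whose vertex contains a line. There exists a projective morphism $X\to B$, Zariski-locally trivial with fibre~$F$, such that~$\omega_X^{-1}$ is an ample line bundle.
\end{theorem}
\begin{proof}
Choose an ample line bundle~$H$ on~$B$ such that $M=H\otimes\omega_B^{-1}$ is ample. Set $\cE=\cO_B^{\oplus2}\oplus H^{\oplus r}$ and $P=\PP(\cE)$. We omit pull-backs from the notation. The last~$r$ summands of~$\cE$ give sections $x_1,\dots,x_r$ of $\cO_P(1)\otimes H^{-1}$. Let $X\subset P$ be the zero scheme of the section $f(x_1,\dots,x_r)$ of $\cO_P(r+1)\otimes H^{-r-1}$. Over an open subset~$U$ of~$B$ on which~$H$ is trivial, it is isomorphic to $U\times F$.

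We have $\omega_P=\cO_P(-r-2)\otimes H^{r}\otimes\omega_B$, so the adjunction formula gives
\[\omega_X^{-1}=\big(\cO_P(1)\otimes M\big)|_X.\]
The line bundle $\cO_P(1)\otimes M$ is the tautological one on $\PP(\cE\otimes M)=P$. It is ample because $\cE\otimes M$ is a direct sum of ample line bundles.
\end{proof}

\begin{corollary}\label{cor:counter}
Assume that~$k$ is not separably closed. For every $n\ge3$, there exists a reduced Fano $k$-scheme of dimension~$n$ which is a local complete intersection and contains no geometrically irreducible subvariety.
\end{corollary}
\begin{proof}
Let $k'/k$ be a non-trivial finite Galois extension and~$\Sigma$ a set of generators of its group, with $1\notin\Sigma$. Choose pairwise distinct points $a_\sigma,b_\sigma\in\PP^1(k')$, for $\sigma\in\Sigma$. If~$k$ is finite, we take a single generator, so this is always possible. Let~$B$ be the projective $k$-curve obtained from~$\PP^1_{k'}$ by gluing each~$a_\sigma$ to~$b_\sigma$, its regular functions being those that satisfy $g(a_\sigma)=\sigma(g(b_\sigma))$.

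The curve~$B_{\bar k}$ is nodal, and it is connected because its dual graph is the Cayley graph of~$\Sigma$. The residue field of every point of~$B$, closed or not, contains a copy of~$k'$. Hence~$B$ has no geometrically irreducible subvariety.

Apply theorem~\ref{thm:fibration} with $r=n-1$ and $f=x_1\cdots x_r(x_1+x_2)$. The resulting scheme~$X$ is a geometrically reduced and geometrically connected local complete intersection, since~$B$ and~$F$ are. A geometrically irreducible subvariety of~$X$ would map onto one of~$B$.
\end{proof}

\begin{remark}
In particular, over every finite field, there are reduced Fano threefolds without rational points. In these examples, the fibre~$F$ is the union of three planes through a line.
\end{remark}

\begin{remark}
J.~Koll\'ar also suggested that the subvariety in~$(*)$ might be chosen rationally connected. This fails even for normal Fano varieties. Take for~$B$ a smooth geometrically connected curve of positive genus without $k$-points, and for~$f$ a smooth ternary quartic. Then~$X$ is a geometrically normal Fano fourfold, and a geometrically irreducible rationally connected subvariety would map to a $k$-point of~$B$.
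\end{remark}

\begin{remark}
The construction is in the spirit of A.~Sommese's use of singular hypersurfaces in projective bundles to violate Kodaira vanishing (see~\cite{Som}). In characteristic~0, it is known that a relative anticanonical divisor over a curve cannot be ample unless the fibres are badly singular (see~\cite{AD}, \S~5).
\end{remark}

\section{Semi-log canonical singularities}

A reduced Fano scheme is \emph{semi-log canonical} if all the pairs $(Y_i,\Delta_i)$ are log canonical, that is to say, if every prime divisor on a normal birational model of~$Y_i$ has non-negative log discrepancy. Our plan is to show that each pair has a smallest log canonical centre, and that all these centres have the same image in~$X$.

Until theorem~\ref{thm:slc}, the field~$k$ is algebraically closed of characteristic $p>0$. Valuations are real-valued, written additively and trivial on~$k$. The divisorial ones are the $c\cdot\mathrm{ord}_E$ with $c\in\mathbf{Q}_{\ge0}$, so we count the trivial valuation among them.

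Let~$K$ be a function field of dimension~$n$ over~$k$ and~$C$ the Cartier operator on~$\Omega^n_K$. For a non-zero form $\theta\in\Omega^n_K$, an element $g\in K$ and a valuation~$v$ on~$K$, we set
\[\Phi_\theta(g)=\frac{C(g\theta)}{\theta}\qquad\text{and}\qquad A_\theta(v)=\sup_{\Phi_\theta(g)\ne0}\frac{v(g)-p\,v(\Phi_\theta(g))}{p-1}.\]
The map~$\Phi_\theta$ is additive and satisfies $\Phi_\theta(h^pg)=h\,\Phi_\theta(g)$. We have $A_{h\theta}(v)=A_\theta(v)+v(h)$. If $y=(y_1,\dots,y_n)$ is a $p$-basis of~$K$ and $\theta_y=\bigwedge_i dy_i/y_i$, then
\[\Phi_{\theta_y}\Big(\sum_{0\le\alpha_i<p}g_\alpha^p\,y^\alpha\Big)=g_0.\]
Taking $g=1$, we see that $A_{\theta_y}(v)\ge0$. Equality holds if $v=\mathrm{ord}_E$, with~$y_1$ a uniformizer and $y_2,\dots,y_n$ lifting a $p$-basis of~$k(E)$, because the~$y^\alpha$ are then orthogonal over~$K^p$.

Let us fix a normal projective variety~$Y$ of dimension $n\ge2$ and an effective Weil divisor~$\Delta$ such that $L=\cO(-K_Y-\Delta)$ is an ample line bundle. For a valuation~$v$ on~$k(Y)$, let~$Z(v)$ be the closure of its centre on~$Y$ and set $A(v)=A_\theta(v)$, where~$\theta$ generates~$L^{-1}$ at the centre. By the above, $A(\mathrm{ord}_E)=1+\mathrm{ord}_E(\theta)$ is the usual log discrepancy. This way of extending it to all valuations is essentially that of E.~Canton (see~\cite{Can}).

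We first show that log canonicity, which only involves divisorial valuations, controls all of them. The almost orthogonal bases used in the proof are a familiar tool in the study of differentials of valued fields (compare~\cite{Tem}).

\begin{lemma}\label{lem:all}
If $(Y,\Delta)$ is log canonical, then $A(v)\ge0$ for every valuation~$v$ on $K=k(Y)$.
\end{lemma}
\begin{proof}
We may assume that $A(v)<\infty$. Fix a rational number $\delta>0$ and set $\eta=\delta/(np)$.

\emph{Step 1: choice of coordinates.} Every $K^p$-linear form on~$K$ may be written as $g\mapsto\Phi_\theta(hg)^p$, hence is continuous for~$v$. Therefore all $K^p$-subspaces of~$K$ are closed. We can thus build a tower $K^p=K_0\subset\dots\subset K_n=K$, with $K_i=K_{i-1}(y_i)$ of degree~$p$, such that
\[v(y_i-c)\le v(y_i)+\eta\quad\text{for all } c\in K_{i-1}.\]
This inequality extends to the completion~$\widehat K_{i-1}$. It also holds when~$c$ is algebraic of degree less than~$p$ over~$\widehat K_{i-1}$. Indeed, $y_i$ is purely inseparable, so all conjugates of~$c$ are equally close to~$y_i$, and their mean is at least as close. For such~$c$, we get $v(y_i-c)\le\min(v(y_i),v(c))+\eta$. Factoring a polynomial into linear terms, we deduce that
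\[v\Big(\sum_{j<p}a_jy_i^j\Big)\le\min_j v(a_jy_i^j)+(p-1)\eta\quad\text{for } a_j\in K_{i-1}.\]
By iteration, if~$q$ is a power of~$p$ and $g=\sum_{0\le\alpha_i<q}g_\alpha^q\,y^\alpha$, then $v(g_\alpha^q\,y^\alpha)\ge v(g)-n(q-1)\eta$ for every~$\alpha$.

The extension $K/k(y)$ is finite and separable. Let $T:K\to K[\![s_1,\dots,s_n]\!]$ be the homomorphism of $k$-algebras such that $T(y_i)=y_i(1+s_i)$ and $T(g)$ has constant term~$g$. Write $T(g)=\sum_\beta T_\beta(g)s^\beta$. Modulo $(s_1^q,\dots,s_n^q)$, we have $T(g)=\sum_\alpha g_\alpha^q\,y^\alpha(1+s)^\alpha$. For $\beta\neq0$, choosing~$q$ with $|\beta|<q\le p|\beta|$, we obtain
\begin{equation}\label{eq:taylor}
v(T_\beta(g))\ge v(g)-\delta|\beta|.
\end{equation}

\emph{Step 2: convergence for nearby valuations.} For a valuation~$w$ on~$K$, let~$\cA_w$ be the ring of series $\sum a_\beta s^\beta$ with coefficients in the $w$-adic completion of~$K$ such that $w(a_\beta)+2\delta|\beta|\to\infty$. It is complete for the Gauss valuation $\tilde w=\min_\beta(w(a_\beta)+2\delta|\beta|)$. Fix $g\in K^\times$. We claim that
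\begin{equation}\label{eq:conv}
T(g)\in\cA_w\quad\text{and}\quad\tilde w(T(g)-g)>w(g)
\end{equation}
for all~$w$ in a neighbourhood of~$v$, in the topology of pointwise convergence.

By~\eqref{eq:taylor}, this holds for $w=v$, whatever~$g$ is. Take an irreducible equation for~$g$ over~$k[y]$ and substitute $y_i(1+s_i)$ for~$y_i$. We get a polynomial $P\in K[s][U]$ with $P(T(g))=0$ and $P'(T(g))=T(f)$, for some $f\in K^\times$. Let~$\xi$ be a truncation of~$T(g)$ and write $P(\xi+U)=\sum c_jU^j$, with $c_j\in K[s]$. As the order of truncation grows, we have $c_0\to0$ and $c_1\to T(f)$ in~$\cA_v$, while the other~$c_j$ stay bounded. We may therefore choose a real number~$\gamma$, and then~$\xi$, so that the following inequalities hold for $w=v$:
\begin{gather*}
\gamma>w(g),\qquad \tilde w(\xi-g)>w(g),\qquad \tilde w(c_0)>w(f)+\gamma,\\
\tilde w(c_1-f)>w(f),\qquad \tilde w(c_j)+(j-1)\gamma>w(f)\quad(j\ge2).
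\end{gather*}
They involve only finitely many elements of~$K$, so they persist for~$w$ close to~$v$. For such~$w$, the map $U\mapsto U-P(\xi+U)/f$ is a contraction of the set of $U\in\cA_w$ with zero constant term and $\tilde w(U)\ge\gamma$. Its fixed point gives a root $\xi+U$ of~$P$ with constant term~$g$. As $f\ne0$, this root is~$T(g)$, and the claim follows.

\emph{Step 3: construction of a divisorial valuation.} Let $\sigma_1,\dots,\sigma_N$ be non-zero sections that generate some~$L^m$, with $m\ge1$, and set $f_j=\theta_y^m\sigma_j\in K^\times$. For every valuation~$u$, we have
\begin{equation}\label{eq:A}
A(u)=A_{\theta_y}(u)-\tfrac1m\min_j u(f_j).
\end{equation}
Divisorial valuations are dense in the space of valuations (see~\cite{BJ}, \S~2). Pick a divisorial~$w$ such that $w(f_j)\ge v(f_j)-m\delta$ for all~$j$, and such that~\eqref{eq:conv} holds for the~$f_j$ and for a finite set of generators of~$K/k$. Then $T(K)\subset\Frac\cA_w$, and $u=\tilde w\circ T$ is a valuation on~$K$ with $u(f_j)=w(f_j)$. The valuation~$\tilde w$ is divisorial on~$K(s)$, hence on the finite extension of~$K(s)$ generated by~$T(K)$. By Abhyankar's inequality, its restriction~$u$ is divisorial too.

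Through~$T$, the derivation $\partial_i=y_i\,\partial/\partial y_i$ corresponds to $(1+s_i)\,\partial/\partial s_i$, which lowers~$\tilde w$ by at most~$2\delta$. Since $\Phi_{\theta_y}(g)^p=\prod_i(1-\partial_i^{p-1})(g)$, we get $A_{\theta_y}(u)\le2n\delta$. Applying~\eqref{eq:A} to~$u$ and to~$v$, and recalling that $A_{\theta_y}(v)\ge0$, we find
\[0\le A(u)\le A(v)+(2n+1)\delta.\]
It remains to let~$\delta$ tend to~0.
\end{proof}

Let~$D$ be a prime divisor with coefficient~1 in~$\Delta$. It need not be normal. The residue map identifies $L^{-1}|_D$ with a sheaf of rational top forms on~$D$. For a valuation~$w$ on~$k(D)$, we may thus set $A(w)=A_{\Res_D\theta}(w)$, where~$\theta$ generates~$L^{-1}$ at the centre of~$w$. The closure of this centre is again denoted by~$Z(w)$.

\begin{lemma}\label{lem:lift}
Let~$w$ be a valuation on~$k(D)$ with $A(w)<\infty$. There exists a valuation~$v$ on~$k(Y)$ such that $Z(v)=Z(w)$ and $A(v)\le A(w)$.
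\end{lemma}
\begin{proof}
Let~$y_1$ be a uniformizer along~$D$ and let $y_2,\dots,y_n$ lift a $p$-basis of~$k(D)$. The completion of~$k(Y)$ along~$D$ is $k(D)(\!(y_1)\!)$, with a coefficient field that contains $k(y_2,\dots,y_n)$. Setting $\theta'=\Res_D\theta_y$, we have
\begin{equation}\label{eq:res}
\Phi_{\theta_y}\Big(\sum_j a_jy_1^j\Big)=\sum_j\Phi_{\theta'}(a_{pj})\,y_1^j.
\end{equation}
For $\lambda>0$, let~$O_\lambda$ be the ring of Laurent series such that $w(a_j)+\lambda j\to\infty$, with its Gauss valuation $v_\lambda=\min_j(w(a_j)+\lambda j)$. Every element of~$k(Y)$ is separably algebraic over $k(D)(y_1)$, hence has a positive radius of convergence by Eisenstein's theorem. Thus $k(Y)\subset\Frac O_\lambda$ for large~$\lambda$. By~\eqref{eq:res}, we have
\[p\,v_\lambda(\Phi_{\theta_y}(g))\ge v_\lambda(g)-(p-1)A_{\theta'}(w)\]
on~$O_\lambda$, and this extends to fractions by writing $g/h=gh^{p-1}/h^p$. Hence $A_{\theta_y}(v_\lambda)\le A_{\theta'}(w)$.

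Let $g\in k(Y)$ be regular at the generic point of~$D$. If $g|_D\ne0$, then $v_\lambda(g)=w(g|_D)$ for large~$\lambda$, and otherwise $v_\lambda(g)\to\infty$. Apply this to generators of the ring~$B$ of an affine neighbourhood of the centre of~$w$, and to generators of the prime ideal~$\mathfrak p$ of that centre. For large~$\lambda$, we get $B\subset O_\lambda$, $v_\lambda\ge0$ on~$B$ and $v_\lambda>0$ on~$\mathfrak p$. As $v_\lambda(g)\le w(g|_D)$ on~$B$, we have $Z(v_\lambda)=Z(w)$. Finally, a generator of~$L^{-1}$ at the centre has the form~$h\theta_y$, with~$h$ a unit along~$D$. For large~$\lambda$, we conclude that $A(v_\lambda)\le A_{\theta'}(w)+w(h|_D)=A(w)$.
\end{proof}

We now make use of the ampleness of~$L$. Let~$S$ be either~$Y$ or a divisor~$D$ as above, and let~$R_S$ be the image of $\bigoplus_{m\ge0}H^0(Y,L^m)$ in $\bigoplus_{m\ge0}H^0(S,L^m)$. It is a finitely generated graded domain, which contains all sections of large degree. Let~$\theta$ be a non-zero rational top form on~$S$ and~$t$ the dual rational section of~$L$. We define an additive operator~$\Phi$ on $k(S)[t^{\pm1}]$ by
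\[\Phi(g\,t^{pm+p-1})=\Phi_\theta(g)\,t^m,\qquad\Phi(g\,t^j)=0\ \text{ if } p\nmid j+1.\]
This is the operator attached to the form $\theta\wedge dt$, and it does not depend on~$\theta$. For a prime divisor~$E$ on~$Y$, we have $A(\mathrm{ord}_E)\le1$, so $\mathrm{ord}_E(\Phi(s))>-1$ for every regular section~$s$. Hence~$\Phi$ preserves~$R_Y$. By~\eqref{eq:res}, it commutes with restriction to~$D$, so it preserves~$R_D$ as well.

\begin{definition}
A function~$\mu$ from the homogeneous elements of~$R_S$ to $[0,\infty]$ is \textbf{admissible} if $\mu(0)=\infty$, $\mu(1)=0$ and
\[\mu(s+s')\ge\min(\mu(s),\mu(s')),\quad\mu(ss')\ge\mu(s)+\mu(s'),\quad\mu(\Phi(s))\ge\mu(s)/p,\]
the first inequality being required in equal degrees. It has \textbf{linear growth} if there exists a constant~$c$ such that $\mu(s)\le c\deg s$ for all $s\ne0$.
\end{definition}

A valuation~$v$ on~$k(S)$ can be evaluated on sections by trivializing~$L$ at its centre. If $A(v)\le0$, the resulting function is admissible. Its growth is governed by the sections of bounded degree.

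\begin{lemma}\label{lem:growth}
A valuation~$v$ on~$k(Y)$ with $A(v)\le0$ has linear growth on~$R_Y$.
\end{lemma}
\begin{proof}
The ring~$R_Y$ is generated, as a module over its subring of $p$-th powers, by finitely many homogeneous elements~$r_i$, say of degree at most~$b$. On the non-zero elements of a finite-dimensional $k$-vector space, a valuation takes finitely many values. Let~$M$ be the largest value of~$v$ on non-zero sections of degree at most $b+1$.

Let~$s$ be a non-zero section of degree $m\ge1$. Some $\Phi(r_is)$ is non-zero. It has degree at most $(m+b)/p$ and value at least $v(s)/p$. Repeating this~$e$ times, where $m\le p^e<pm$, we reach a non-zero section of degree at most $b+1$. Hence $v(s)\le p^eM\le pMm$.
\end{proof}

The next lemma goes back from admissible functions to valuations. It combines the classical smoothing procedures for semi-norms (see~\cite{BGR}, \S~1.3.2) with the observation that they respect~$\Phi$.

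\begin{lemma}\label{lem:extract}
Let~$\mu$ be an admissible function with linear growth on~$R_S$. There exist a valuation~$u$ on~$k(S)$ and a real number $\tau\ge0$ such that $A(u)\le-\tau$ and $u(s)+\tau\deg s\ge\mu(s)$ for every homogeneous $s\in R_S$.
\end{lemma}
\begin{proof}
The function $\bar\mu(s)=\lim_j\mu(s^j)/j$ is at least~$\mu$, is finite on non-zero elements and satisfies $\bar\mu(s^j)=j\bar\mu(s)$. Let us check that it is admissible; only the condition involving~$\Phi$ needs an argument. Assume that $r=\Phi(s)\ne0$. The fraction $h=s/r^p$ satisfies $\Phi(h)=1$. For $q=p^e$ and $N=(q-1)/(p-1)$, it follows by induction that $\Phi^e(h^N)=1$, so that
\[\Phi^e(s^Nr^{2q-pN})=r^2.\]
Note that $2q-pN\ge0$. We deduce that
\[2\bar\mu(r)\ge\mu(r^2)\ge\frac{\mu(s^N)+\mu(r^{2q-pN})}{q}.\]
As~$e$ grows, the right-hand side tends to $\frac1{p-1}\bar\mu(s)+(2-\frac p{p-1})\bar\mu(r)$. Hence $p\bar\mu(r)\ge\bar\mu(s)$, as required.

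Let~$\nu$ be any admissible function with $\nu(s^j)=j\nu(s)$ for all $s$ and all $j\geq1$, and let~$h$ be a homogeneous element with $\nu(h)<\infty$. The non-decreasing limit
\[\nu_h(s)=\lim_j\big(\nu(h^js)-j\nu(h)\big)\]
defines a function of the same kind, because $h^j\Phi(s)=\Phi(h^{pj}s)$. It satisfies $\nu_h\ge\nu$ and $\nu_h(hs)=\nu(h)+\nu_h(s)$.

Choose a non-zero homogeneous element $h_0\in R_S$ of positive degree such that $V=\{h_0\ne0\}$ is smooth and $L^{-1}|_V$ is generated by a form without zeros or poles. Consider the admissible functions $\nu\ge\bar\mu$ that satisfy $\nu(s^j)=j\nu(s)$ and $\nu(h_0s)=\bar\mu(h_0)+\nu(s)$ identically. One of them is~$\bar\mu_{h_0}$, and Zorn's lemma provides a maximal one~$\nu$. By maximality, $\nu_h=\nu$ whenever $\nu(h)<\infty$. Hence $\nu(ss')=\nu(s)+\nu(s')$ for all~$s,s'$.

The elements of infinite value span a $\Phi$-stable ideal that contains no power of~$h_0$. Now $R_S[1/h_0]$ is the ring of the smooth variety $V\times\mathbf G_m$, on which~$\Phi^e$ generates $\mathcal Hom(F^e_*\cO,\cO)$. At any closed point, a non-zero function is part of a local basis of~$F^e_*\cO$ for large~$e$. Thus this ring has no non-zero proper $\Phi$-stable ideal, and~$\nu$ is finite on non-zero elements.

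Extend~$\nu$ to homogeneous fractions; the inequality $\nu(\Phi(s))\ge\nu(s)/p$ persists. Let~$u$ be its restriction to~$k(S)$. Let~$t$ generate~$L$ at the centre of~$u$, let~$\theta$ be the dual form and set $\tau=\nu(t)$. Then $\nu(s)=u(s)+\tau\deg s$. Evaluating on a section of positive degree that does not vanish at the centre, we get $\tau\ge0$. Finally, taking $s=g\,t^{p-1}$, we find $p\,u(\Phi_\theta(g))\ge u(g)+(p-1)\tau$, that is, $A(u)\le-\tau$.
\end{proof}

\begin{theorem}\label{thm:pair}
Assume that $(Y,\Delta)$ is log canonical.
\begin{enumerate}
\item[i)] Among the subsets~$Z(v)$, where~$v$ runs over the valuations on~$k(Y)$ with $A(v)=0$, there is a smallest one. We denote it by $Z(Y,\Delta)$.
\item[ii)] For every component~$D$ of~$\Delta$, there exists a valuation~$w$ on~$k(D)$ such that $A(w)=0$ and $Z(w)=Z(Y,\Delta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The family in~i) is non-empty, thanks to the trivial valuation. By noetherianity, it is enough to show that the intersection of two members contains a third. Let $A(v_1)=A(v_2)=0$. For a section~$s$ of degree~$m$, set
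\[\mu(s)=\max_{s=\sum s_i}\ \min_i\big(v_1(s_i)+v_2(s_i)\big),\]
the maximum being taken over all finite decompositions in $H^0(Y,L^m)$. Adding or multiplying decompositions, or applying~$\Phi$ to them, we see that~$\mu$ is admissible. It has linear growth by lemma~\ref{lem:growth}. Let~$u$ and~$\tau$ be given by lemma~\ref{lem:extract}. Lemma~\ref{lem:all} forces $\tau=0$ and $A(u)=0$. Hence $u\ge\mu\ge v_1+v_2$ on sections. Every section that vanishes on~$Z(v_1)$ or on~$Z(v_2)$ therefore vanishes on~$Z(u)$. As~$L$ is ample, we get $Z(u)\subset Z(v_1)\cap Z(v_2)$.

Let us prove~ii). Since the pair is log canonical, $D$ has coefficient~1. Choose~$v$ with $A(v)=0$ and $Z(v)=Z(Y,\Delta)$. For a homogeneous element of~$R_D$, let~$\mu$ be the largest value of~$v$ on its lifts of the same degree to~$R_Y$. This function is admissible and has linear growth. Lemma~\ref{lem:extract} yields a valuation~$w$ on~$k(D)$ and a number~$\tau$. By lemmas~\ref{lem:lift} and~\ref{lem:all}, we have $\tau=0$, $A(w)=0$ and $Z(w)\supset Z(Y,\Delta)$. The inequality $w(s|_D)\ge v(s)$ gives the opposite inclusion.
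\end{proof}

\begin{theorem}\label{thm:slc}
Over an arbitrary field, every semi-log canonical Fano scheme satisfies~$(*)$.
\end{theorem}
\begin{proof}
We may assume that $k=\bar k$ and, by theorem~\ref{thm:low}, that $\dim X\ge3$.

In characteristic~0, we appeal to~\cite{Fuj}. Let us call stratum an irreducible component of~$X$ or the image of a log canonical centre of some $(Y_i,\Delta_i)$. It is proved there that an intersection of strata is a union of strata and that, $\omega_X^{-1}$ being ample, $H^1(X,\mathcal I_W)=0$ for every reduced union of strata~$W$. Each such~$W$ is therefore connected, so there is a unique minimal stratum.

Let us now assume that the characteristic is positive. Each pair $(Y_i,\Delta_i)$ satisfies the hypotheses of theorem~\ref{thm:pair}. It suffices to show that the irreducible closed set $Z_i=\pi(Z(Y_i,\Delta_i))$ does not depend on~$i$.

Let~$X_i$ and~$X_j$ be adjacent along~$\Gamma$. Let~$O$ be the local ring of~$X$ at the generic point of~$\Gamma$, $\tilde O$ its normalization and~$\mathfrak c$ the conductor. The conductor divisors are reduced, so~$\mathfrak c$ is the radical of~$\tilde O$ and $O/\mathfrak c=k(\Gamma)$. As~$O$ is Gorenstein, $\tilde O/\mathfrak c$ has length~2 over~$O$. Hence~$O$ is a node and remark~\ref{rem:node} applies.

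By theorem~\ref{thm:pair}, there is a valuation~$w$ on $k(D_i)=k(\Gamma)$ such that $A(w)=0$ and whose centre on~$X$ has closure~$Z_i$. Let~$\theta$ generate~$\omega_X$ at this centre. Since $\Res_{D_j}\theta=-\Res_{D_i}\theta$, we still have $A(w)=0$ when we view~$w$ as a valuation on~$k(D_j)$. By lemmas~\ref{lem:lift} and~\ref{lem:all}, there is a valuation~$v$ on~$k(Y_j)$ with $A(v)=0$ and $\pi(Z(v))=Z_i$. Thus $Z_j\subset Z_i$, and $Z_j=Z_i$ by symmetry. Any two components are joined by a chain of adjacent ones, so all the~$Z_i$ coincide.
\end{proof}

\begin{corollary}
Every semi-log canonical Fano scheme over a perfect pseudo-algebraically closed field has a rational point. This applies in particular to infinite algebraic extensions of finite fields.
\end{corollary}
\begin{proof}
Over a perfect field, the subvariety given by theorem~\ref{thm:slc}, with its reduced structure, is geometrically integral.
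\end{proof}

\begin{thebibliography}{BGR84}

\bibitem[Amb03]{Amb} F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003).

\bibitem[AD13]{AD} C.~Araujo and S.~Druel, \emph{On Fano foliations}, Adv. Math. \textbf{238} (2013).

\bibitem[Ax68]{Ax} J.~Ax, \emph{The elementary theory of finite fields}, Ann. of Math. \textbf{88} (1968).

\bibitem[BGR84]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BJ22]{BJ} S.~Boucksom and M.~Jonsson, \emph{Global pluripotential theory over a trivially valued field}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022).

\bibitem[Can20]{Can} E.~Canton, \emph{Berkovich log discrepancies in positive characteristic}, Pure Appl. Math. Q. \textbf{16} (2020).

\bibitem[FW24]{FW} S.~Filipazzi and J.~Waldron, \emph{Connectedness principle for 3-folds in characteristic $p>5$}, Michigan Math. J. \textbf{74} (2024).

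\bibitem[Fuj14]{Fuj} O.~Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. \textbf{1} (2014).

\bibitem[Har62]{Har} R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962).

\bibitem[HX09]{HX} A.~Hogadi and C.~Xu, \emph{Degenerations of rationally connected varieties}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem[Kol07]{KolAx} J.~Koll\'ar, \emph{A conjecture of Ax and degenerations of Fano varieties}, Israel J. Math. \textbf{162} (2007). Numbering as in arXiv:math/0512375.

\bibitem[Kol13]{KolSing} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[NT20]{NT} Y.~Nakamura and H.~Tanaka, \emph{A Witt Nadel vanishing theorem for threefolds}, Compos. Math. \textbf{156} (2020).

\bibitem[Rei94]{Reid} M.~Reid, \emph{Nonnormal del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994).

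\bibitem[Som86]{Som} A.~J.~Sommese, \emph{On the adjunction theoretic structure of projective varieties}, in Complex analysis and algebraic geometry, Lecture Notes in Math. \textbf{1194}, Springer, 1986.

\bibitem[Tem16]{Tem} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in Nonarchimedean and tropical geometry, Springer, 2016.

\bibitem[XZ21]{XZ} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021). The sum of two filtrations used in the proof of theorem~\ref{thm:pair} is borrowed from this paper, where it is studied in characteristic~0 by means of multiplier ideals.

\end{thebibliography}

\end{document}
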